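\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\torus}{\mathbb{S}^1}
\newcommand{\dual}{\vee}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\title[Multipliers and bicharacters on LCA groups]{Multipliers and bicharacters\\on locally compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Kleppner, every multiplier on a locally compact abelian (LCA) group is similar to a
  bicharacter, provided that doubling is an automorphism of the group. We show that this fails for general LCA
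  groups. On a second countable group of dimension two, where doubling is open with finite kernel and
  cokernel, we find a multiplier that is not similar to a continuous polynomial of any degree. We also give a
  criterion for a multiplier to be similar to a bicharacter, and prove that this holds for all multipliers on
  all LCA groups annihilated by $m$ if and only if $4$ does not divide $m$.
\end{abstract}
\maketitle

\section*{Introduction}

This paper is about normal forms for \emph{multipliers}, i.\,e.\ circle-valued $2$-cocycles, on locally compact
abelian (LCA) groups. The obvious multipliers are the bicharacters, and A. Kleppner \cite{kleppner} proved in
1965 that there are no others up to similarity if doubling is an automorphism of the group. The same conclusion
is known for discrete and for compact groups. But Kleppner's argument has to divide by $2$, and his hypothesis
recurs in later work on Heisenberg groups, e.\,g.\ by Digernes-Varadarajan \cite{dv} and Fulsche-Galke
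\cite{fg}. Prasad-Shapiro-Vemuri \cite{psv} found Heisenberg groups different from the standard ones over
$B \times B^{\dual}$; this does not decide the matter, because a bicharacter exists as soon as the commutator
is merely pulled back from a standard one. As far as we know, it has remained open whether every multiplier on
an LCA group is similar to a bicharacter.

We show that the answer is negative, even if polynomial cocycles of arbitrary degree are admitted. Abstractly,
a biadditive cocycle always exists; the difficulty is its continuity. To locate the obstruction, we use the
canonical filtration of Hoffmann-Spitzweck \cite{hs}, which has a compact connected part at the bottom and a
discrete torsionfree part at the top. Only two things can go wrong: the $2$-component of the middle part can
have infinite rank, or the commutator can pair the bottom with the top. Each of them does produce
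counterexamples.

In section \ref{primitives}, the problem is translated into one about alternating bicharacters, and we prove a
necessary and sufficient condition for a multiplier to be similar to a bicharacter. Section \ref{types} deduces
that this condition is satisfied outside the two cases just mentioned.

Section \ref{bounded} treats the first case. We obtain a counterexample of exponent $4$, which is the smallest
possible exponent, and a second countable one of exponent $2^9$.

The second case is the subject of section \ref{polynomial}, which contains the main result, theorem \ref{main}.
Its group is two-dimensional, has finite ranks and has no $2$-component at all. A polynomial cocycle on it
would define a polynomial vector field on a rigid subgroup of $\Q^2$; infinitely many odd primes force this
vector field to have divergence $1$, and the prime $2$ forbids that. As a consequence, there is a
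three-dimensional locally compact group, nilpotent of class two, without any faithful continuous unipotent
action on an LCA group.

\section{Multipliers and primitives} \label{primitives}

All abelian groups are written additively, including $\torus := \R/\Z$. The Pontryagin dual of an LCA group $G$
is denoted by $G^{\dual}$. We will use that $G \cong \R^n \times G'$ for some group $G'$ with a compact open
subgroup \cite[Thm. 24.30]{hewittross}.

\begin{defn}
  i) A \emph{multiplier} on an LCA group $G$ is a Borel function $c: G \times G \to \torus$ with
  $c(x,0) = c(0,x) = 0$ and
  \begin{equation} \label{cocycle}
    c(x,y) + c(x+y,z) = c(y,z) + c(x,y+z)
  \end{equation}
  for all $x,y,z \in G$. Its \emph{commutator} is the function $c(x,y) - c(y,x)$. Two multipliers are
  \emph{similar} if they differ by $a(x) + a(y) - a(x+y)$ for a Borel function $a: G \to \torus$.

  ii) A \emph{bicharacter} is a continuous biadditive map from a product of two LCA groups to $\torus$. A
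  bicharacter $\omega: G \times G \to \torus$ is \emph{alternating} if $\omega(x,x) = 0$ for all $x$, and
  \emph{symplectic} if in addition $x \mapsto \omega(x,\_)$ is a topological isomorphism $G \to G^{\dual}$. A
  subgroup $K \subseteq G$ is \emph{isotropic} if $\omega(K,K) = 0$.

  iii) A \emph{primitive} of an alternating bicharacter $\omega$ is a bicharacter $b: G \times G \to \torus$
  with $b(x,y) - b(y,x) = \omega(x,y)$.
\end{defn}

The commutator of a multiplier is an alternating bicharacter, and two multipliers are similar if and only if
their commutators agree \cite[\S 7]{kleppner}; cf.\ also \cite{bk}, \cite{dv} and \cite[Section 3]{psv}. So a
multiplier is similar to a bicharacter if and only if its commutator has a primitive. For our counterexamples,
only the trivial fact that similar multipliers have the same commutator is needed.

\begin{rem} \label{easy}
  i) If doubling is a topological automorphism of $G$, then $\omega(x/2,y)$ is a primitive of $\omega$. This is
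  Kleppner's argument. On any $G$, the form $2\omega$ has the primitive $\omega$.

  ii) Let $G = G' \times G''$, and let $c'$ and $c''$ be continuous multipliers (resp.\ bicharacters) on the
  factors whose commutators are the restrictions of $\omega$. Then $c'(x',y') + c''(x'',y'') + \omega(x',y'')$
  is a continuous multiplier (resp.\ a bicharacter) on $G$ with commutator $\omega$. By i, factors $\R^n$ can
  thus be ignored.

  iii) The standard symplectic form $\chi(x') - \chi'(x)$ on $B \times B^{\dual}$ has the primitive $\chi(x')$.
  Conversely, if $b$ is a primitive of $\omega$, then $\omega$ is the pullback of the standard form along
  $G \to G \times G^{\dual}$, $x \mapsto (x, b(x,\_))$. So a primitive exists if and only if $\omega$ is
  pulled back from the commutation relations of translations and modulations on some LCA group $B$.
\end{rem}

\begin{lemma} \label{small}
  Let $K$ be a compact abelian group, and let $\Lambda: K^d \to \torus$ be continuous and multiadditive with
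  $d \geq 2$. Then $\Lambda$ vanishes on $U \times K^{d-1}$ for some open subgroup $U \subseteq K$.
\end{lemma}
\begin{proof}
  By compactness, there is a neighborhood $W$ of zero such that $\Lambda(W \times K^{d-1})$ lies in the arc
  $(-1/4,1/4)$. This arc contains no nonzero subgroup, so additivity in the second variable gives
  $\Lambda(W \times K^{d-1}) = 0$. Take for $U$ the subgroup generated by $W$.
\end{proof}

\begin{prop} \label{criterion}
  Let $G$ have a compact open subgroup. An alternating bicharacter $\omega$ on $G$ has a primitive if and only
  if there are a compact open isotropic subgroup $K \subseteq G$ and a bicharacter $f: K \times G \to \torus$
  with $f(K,K) = 0$ and
  \begin{equation} \label{tor}
    f(nx,y) - f(ny,x) = \omega(nx,y) \qquad \text{whenever } n \geq 1 \text{ and } nx, ny \in K.
  \end{equation}
\end{prop}
\begin{proof}
  1) A primitive $b$ vanishes on $K \times K$ for some compact open subgroup $K$ by lemma \ref{small}. Then $K$
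  is isotropic, and the restriction $f$ of $b$ satisfies \eqref{tor}.

  2) Conversely, let $K$ and $f$ be given, and put $f'(x,k) := f(k,x) + \omega(x,k)$ for $x \in G$ and
  $k \in K$. Consider a subgroup $K \subseteq H \subseteq G$ with $H/K$ finitely generated. We construct a
  biadditive map $H \times H \to \torus$ which has commutator $\omega$ and agrees with $f$ on $K \times H$.

  Choose $x_1, \ldots, x_r \in H$ such that $H/K$ is the direct sum of the cyclic groups $\Z/n_i$ generated by
  their images, allowing $n_i = 0$, and put $k_i := n_i x_i \in K$. Then $H$ is the quotient of
  $K \oplus \Z^r$ by the elements $n_i e_i - k_i$. For $i \leq j$, there is an element $\beta_{ij} \in \torus$
  with
  \begin{equation} \label{beta}
    n_i \beta_{ij} = f(k_i,x_j) \qquad\text{and}\qquad n_j \beta_{ij} = f'(x_i,k_j).
  \end{equation}
  Indeed, the homomorphisms $n \mapsto f(nx_i,x_j)$ on $n_i\Z$ and $n \mapsto f'(x_i,nx_j)$ on $n_j\Z$ agree on
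  $n_i\Z \cap n_j\Z$ by \eqref{tor}, so they have a common extension to $\Z$ because $\torus$ is divisible. For
  $i > j$, we put $\beta_{ij} := \beta_{ji} + \omega(x_i,x_j)$; the definition of $f'$ shows that \eqref{beta}
  then holds for all $i$ and $j$. Now consider the biadditive form on $K \oplus \Z^r$ given by
  \begin{equation*}
    (k,k') \mapsto 0, \quad (k,e_j) \mapsto f(k,x_j), \quad (e_i,k) \mapsto f'(x_i,k), \quad
    (e_i,e_j) \mapsto \beta_{ij}.
  \end{equation*}
  It annihilates each $n_i e_i - k_i$ from both sides, by \eqref{beta} and since $f$ and $f'$ vanish on
  $K \times K$. So it descends to $H$, and its commutator is $\omega$ on generators.

  3) For each $H$ as in step 2, the functions $G \times G \to \torus$ whose restriction to $H \times H$ has
  the properties required there form a nonempty closed subset of the compact space $(\torus)^{G \times G}$.
  These subsets decrease as $H$ grows, so they have a common point $b$. It is biadditive with commutator
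  $\omega$, and it is continuous because $b(x+k,y+k') = b(x,y) + f(k,y) + f'(x,k')$ for $k,k' \in K$.
\end{proof}

In particular, we recover the following known cases.

\begin{cor} \label{disc_comp}
  If $G$ is discrete or compact, then every alternating bicharacter on $G$ has a primitive.
\end{cor}
\begin{proof}
  For discrete $G$, take $K = 0$. For compact $G$, the bicharacter comes from a finite quotient by lemma
  \ref{small}.
\end{proof}

\begin{prop} \label{exists}
  Every alternating bicharacter $\omega$ on an LCA group $G$ is the commutator of a continuous multiplier.
\end{prop}
\begin{proof}
  By remark \ref{easy}.ii and lemma \ref{small}, we may assume that $G$ has a compact open isotropic subgroup
  $K$. Corollary \ref{disc_comp} provides a primitive $b$ for the discrete topology. Let $E$ be the abstract
  group $\torus \times G$ with $(s,x)(t,y) := (s+t+b(x,y), x+y)$. The inverse image of $K$ in $E$ is abelian,
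  and $\torus$ is divisible, so there is a homomorphic section $\sigma: K \to E$. We extend it to $G$ by
  $\sigma(r+k) := (0,r) \sigma(k)$, where $r$ runs through a set of representatives for $G/K$ containing $0$.
  The equation $\sigma(x)\sigma(y) = (c(x,y),0) \, \sigma(x+y)$ defines a normalized cocycle $c$ with
  commutator $\omega$. Since $\sigma(x+k) = \sigma(x)\sigma(k)$ for all $x \in G$ and $k \in K$, we have
  $c(x+k,y+k') = c(x,y) + \omega(k,y)$ for $k,k' \in K$. Hence $c$ is continuous.
\end{proof}

Thus every alternating bicharacter without a primitive yields a continuous multiplier that is not similar to a
bicharacter.

\section{Primitives and the canonical filtration} \label{types}

We need some structure theory from \cite[Section 2]{hs}. Every LCA group $G$ has unique closed subgroups
$G_{\torus} \subseteq F_{\Z} G$ such that $G_{\torus}$ is compact and connected, $F_{\Z} G/G_{\torus}$ is the
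product of some $\R^n$ and a topological torsion group, and $G_{\Z} := G/F_{\Z} G$ is discrete and torsionfree;
all continuous homomorphisms respect these subgroups \cite[Prop. 2.2]{hs}. Here a topological torsion group is
a restricted product of topological $p$-groups. The factor at $p$ is called the \emph{$p$-component} $G_p$ of
$G$.

The group $G$ has \emph{finite $p$-rank} if multiplication by $p$ is open onto a closed subgroup and has finite
kernel and cokernel. A topological $p$-group of finite $p$-rank is a finite product of groups $\Z/p^n$,
$\Q_p/\Z_p$, $\Z_p$ and $\Q_p$ \cite[Lemma 2.8]{hs}. One says that $G$ has \emph{finite ranks} if it has finite
$p$-rank for all $p$ and if $\Hom(G,\R)$ and $\Hom(\R,G)$ are finite-dimensional. This property is preserved by
duality and by extensions \cite[Section 2]{hs}.

\begin{thm} \label{positive}
  Let $G$ be an LCA group whose $2$-component has finite $2$-rank.

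  i) Every alternating bicharacter $\omega$ on $G$ with $\omega(G_{\torus},G) = 0$ has a primitive.

  ii) If $G_{\torus} = 0$ or $G_{\Z} = 0$, then every multiplier on $G$ is similar to a bicharacter.
\end{thm}
\begin{proof}
  1) In i, the form $\omega$ descends to $G/G_{\torus}$, which has the same $2$-component as $G$. Splitting off
  $\R^n$ as well, we may assume that $F := F_{\Z} G$ is a topological torsion group. It is open in $G$, with
  torsionfree quotient.

  2) Abstractly, $G_2$ is the direct sum of a compact group and a divisible group. Such groups are cotorsion
  \cite[\S 38 and \S 54]{fuchs}, so $\Ext(G/F,G_2) = 0$ in the category of abstract abelian groups. The
  projection $F \to G_2$ therefore extends to a homomorphism $G \to G_2$, which is continuous because $F$ is
  open. So $G_2$ is a direct factor of $G$. Primitives exist on $\Z/2^n$, $\Q_2/\Z_2$ and $\Z_2$ by corollary
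  \ref{disc_comp}, and on $\Q_2$ by remark \ref{easy}.i. Due to remark \ref{easy}.ii, we may now assume
  $G_2 = 0$.

  3) Then doubling is a topological automorphism of $F$, so $\omega(x/2,y)$ is a primitive on $F$. By lemma
  \ref{small}, it vanishes on $K \times K$ for some compact open subgroup $K \subseteq F$. Put
  $f(k,y) := \omega(k/2,y)$ for $k \in K$ and all $y \in G$. If $nx, ny \in K$, then $x,y \in F$ since $G/F$ is
  torsionfree; hence \eqref{tor} holds. Proposition \ref{criterion} completes the proof of i.

  4) The continuous homomorphism $G \to (G_{\torus})^{\dual}$ induced by any $\omega$ has a discrete
  torsionfree target, so it factors through $G_{\Z}$. Thus ii follows from i.
\end{proof}

\section{Completions and groups of bounded exponent} \label{bounded}

All our examples are extensions of a discrete group by its dual, as studied by Fuchs-Hofmann \cite{fh} and in
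\cite{psv}. We obtain them as follows. Let $A$ be a discrete abelian group with an alternating bicharacter
$\omega$, and let $L \subseteq A$ be isotropic. We view the elements of the compact group $K := (A/L)^{\dual}$
as characters of $A$; for example, $\omega(l,\_) \in K$ for all $l \in L$.

\begin{defn}
  The \emph{completion} of $A$ along $L$ is the group
  \begin{equation*}
    G(A,L) := (K \times A) \big/ \{ (\omega(l,\_), -l) : l \in L \}.
  \end{equation*}
\end{defn}

The subgroup divided out is discrete, so $G(A,L)$ is an LCA group. It contains $K$ as a compact open subgroup
with quotient $A/L$. We use the same letter for an element of $A$ and for its image in $G(A,L)$; then $l \in L$
becomes equal to $\omega(l,\_) \in K$. If $A$ is countable, then $G(A,L)$ is second countable. If $A$ is
annihilated by $m$, then so is $G(A,L)$.

\begin{lemma} \label{completion}
  The formula $\big( (\chi,a), (\chi',a') \big) \mapsto \omega(a,a') + \chi(a') - \chi'(a)$ defines a
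  symplectic bicharacter on $G(A,L)$, again denoted by $\omega$.
\end{lemma}
\begin{proof}
  This is an alternating bicharacter on $K \times A$ which annihilates the elements $(\omega(l,\_),-l)$, so it
  descends. The induced map $G(A,L) \to G(A,L)^{\dual}$ sends $K$ identically onto the compact open subgroup
  $(A/L)^{\dual}$, and on the quotients it is minus the identity of $A/L = K^{\dual}$. Hence it is a
  topological isomorphism.
\end{proof}

\begin{prop} \label{exp4}
  There is an LCA group of exponent $4$ with a symplectic bicharacter that has no primitive.
\end{prop}
\begin{proof}
  Let $I$ be an uncountable totally ordered set, and let $A$ be the free $\Z/4$-module with basis
  $(e_{\alpha})_{\alpha \in I}$. We define $\omega$ by $\omega(e_{\alpha},e_{\beta}) := 1/4$ for
  $\alpha < \beta$ and complete along $L := 2A$. The element $2e_{\beta} \in K$ is the character that sends
  $e_{\beta}$ to $0$ and all other $e_{\alpha}$ to $1/2$. Let $z \in K$ send every $e_{\alpha}$ to $1/2$; then
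  each neighborhood of $z$ contains $2e_{\beta}$ for all but finitely many $\beta$.

  Suppose that $b$ is a primitive on $G(A,L)$. The character $b(e_{\alpha},\_)$ of $K$ is continuous with
  values in $\{0,1/2\}$, so there is a finite set $I_{\alpha} \subseteq I$ such that
  \begin{equation*}
    b(e_{\alpha},2e_{\beta}) = b(e_{\alpha},z) \qquad \text{for all } \beta \notin I_{\alpha}.
  \end{equation*}
  We now use the familiar free set argument. Let $J \subseteq I$ be an uncountable subset on which
  $b(e_{\alpha},z)$ is constant, and let $J_0 \subseteq J$ be countably infinite. Choose $\beta \in J$ outside
  $J_0$ and outside all $I_{\alpha}$ with $\alpha \in J_0$; then choose $\alpha \in J_0$ outside $I_{\beta}$.
  We get the contradiction
  \begin{equation*}
    1/2 = 2\omega(e_{\alpha},e_{\beta}) = b(e_{\alpha},2e_{\beta}) - b(e_{\beta},2e_{\alpha})
        = b(e_{\alpha},z) - b(e_{\beta},z) = 0. \qedhere
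  \end{equation*}
\end{proof}

\begin{thm} \label{exponent}
  Let $m \geq 1$. All multipliers on all LCA groups $G$ with $mG = 0$ are similar to bicharacters if and only
  if $4$ does not divide $m$.
\end{thm}
\begin{proof}
  The condition is necessary by propositions \ref{exp4} and \ref{exists}. Suppose $4 \nmid m$ and $mG = 0$.
  Then $G = G' \times G''$ with $G'$ of odd exponent and $2G'' = 0$. A compact open subgroup of $G''$ has a
  complement as a vector space over $\Z/2$, so $G''$ is the product of a compact and a discrete group. Now
  remark \ref{easy} and corollary \ref{disc_comp} apply.
\end{proof}

The group in proposition \ref{exp4} is not metrizable. For a second countable example, we start from a finite
group with an isotropic subgroup, as is done for non-standard self-dualities in \cite{psv}. Related
obstructions for abstract central extensions appear in the theory of relative dimension subgroups, cf.\
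\cite{hmp}.

\begin{lemma} \label{finite}
  There are a finite abelian group $N$ of exponent $2^9$, an alternating bicharacter $\omega$ on $N$ and an
  isotropic subgroup $N' \subseteq N$ such that no primitive of $\omega$ vanishes on $N' \times N'$.
\end{lemma}
\begin{proof}
  Put $N := N_0 \oplus \ldots \oplus N_4$ with $N_i := (\Z/2^{2i+1})^2$, and
  \begin{equation*}
    \omega(x,y) := \sum_{i=0}^4 \frac{\det(x_i,y_i)}{2^{2i+1}}.
  \end{equation*}
  To the two-element subsets $S \subseteq \{1,2,3,4\}$, we attach the vectors
  \begin{equation*}
    v_{12} = v_{34} := (1,0), \qquad v_{13} = v_{24} := (0,1), \qquad v_{14} = v_{23} := (1,1).
  \end{equation*}
  Let $l_S \in N$ have the component $2^i v_S$ for $i \in \{0\} \cup S$, and $0$ for the other $i$. Then
  $\omega(l_S,l_T) = (1 + |S \cap T|) \det(v_S,v_T)/2$. This vanishes in $\torus$, because either
  $|S \cap T| = 1$ or $v_S = v_T$. So the six elements $l_S$ generate an isotropic subgroup $N'$.

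  Let $b$ be a bicharacter with $b(N',N') = 0$, and let $b_0$ be its restriction to $N_0$. For $i \neq j$, we
  have $b(2^i N_i, 2^j N_j) = 0$ since $i + j \geq 2\min(i,j) + 1$. If $T$ is the complement of $S$, it follows
  that $0 = b(l_S,l_T) = b_0(v_S,v_S)$. Hence $b_0(v,v) = 0$ for all $v \in N_0 = (\Z/2)^2$. As $2b_0 = 0$,
  this makes $b_0$ symmetric. But $\omega$ does not vanish on $N_0$, so $b$ is not a primitive.
\end{proof}

\begin{prop} \label{exp512}
  There is a second countable LCA group of exponent $2^9$ with a symplectic bicharacter that has no primitive.
\end{prop}
\begin{proof}
  Let $A$ be the orthogonal direct sum of countably infinitely many copies of $N$, and let $L$ be the sum of
  the corresponding copies of $N'$. By lemma \ref{small}, a primitive on $G(A,L)$ would vanish on $U \times U$
  for an open subgroup $U \subseteq K$. This $U$ is the annihilator of a finite subgroup of $A/L$, which
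  involves only finitely many summands. For any other summand $N$, the image of $N'$ in $K$ therefore lies in
  $U$. Pulling back the primitive to that summand, we contradict lemma \ref{finite}.
\end{proof}

We do not know the smallest exponent of a second countable counterexample.

\section{Polynomial multipliers} \label{polynomial}

For a map $f: A \to B$ between abelian groups and $h \in A$, we put $\Delta_h f(x) := f(x+h) - f(x)$.

\begin{defn}
  i) The map $f$ is \emph{polynomial of degree $\leq d$} if $\Delta_{h_0} \cdots \Delta_{h_d} f = 0$ for all
  $h_0, \ldots, h_d \in A$.

  ii) A \emph{polynomial multiplier} on an LCA group $G$ is a continuous multiplier that is polynomial, of some
  degree, as a map $G \times G \to \torus$.
\end{defn}

Bicharacters are polynomial multipliers of degree $\leq 2$. A polynomial map $f: \Z^r \to B$ of degree $\leq d$
is given by Newton's formula
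\begin{equation} \label{newton}
  f(x) = \sum_{i_1 + \ldots + i_r \leq d} \binom{x_1}{i_1} \cdots \binom{x_r}{i_r} \,
  \Delta_{e_1}^{i_1} \cdots \Delta_{e_r}^{i_r} f(0).
\end{equation}
The next two lemmas collect standard facts, with proofs for convenience.

\begin{lemma} \label{poly_basic}
  i) If $K$ is a compact abelian group and $f: K \to \torus$ is a continuous polynomial map with $f(0) = 0$,
  then $f$ agrees on some open subgroup with a character of $K$.

  ii) If $G$ has a compact open subgroup, then every locally constant polynomial map $f: G \to \Q^r$ factors
  through $G_{\Z}$.

  iii) If $\Z^2 \subseteq V \subseteq \Q^2$ is a subgroup, then every polynomial map $V \to \Q$ of degree
  $\leq d$ is given by a unique polynomial of degree $\leq d$ with rational coefficients.
\end{lemma}
\begin{proof}
  i) If $f$ has degree $\leq d$ with $d \geq 2$, then $\Delta_{h_1} \cdots \Delta_{h_d} f$ is a constant that
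  depends continuously and multiadditively on $h_1, \ldots, h_d$. By lemma \ref{small}, $f$ has degree
  $\leq d-1$ on an open subgroup. Repeating this, we find an open subgroup on which $f$ is a character, and
  this character extends to $K$.

  ii) The group $F_{\Z} G$ has no real part here, so each $h \in F_{\Z} G$ lies in a compact subgroup. Thus the
  rational polynomial $n \mapsto f(x+nh)$ takes only finitely many values, and is constant.

  iii) $V$ is a union of lattices containing $\Z^2$. On each of them, the map is given by a rational polynomial
  due to \eqref{newton}, and this polynomial is determined by its values on $\Z^2$.
\end{proof}

\begin{lemma} \label{poly_p}
  Let $p > d \geq 1$ be a prime, and let $q = p^n$ with $n \geq 1$.

  i) Every polynomial map $f: (\Z/q)^r \to \torus$ of degree $\leq d$ with $f(0) = 0$ has the form $P/q$ for a
  polynomial $P$ of degree $\leq d$ with coefficients in $\Z/q$.

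  ii) A polynomial of degree $\leq d$ in $r$ variables over $\Z/q$ is determined by its values on
  $\{0, \ldots, d\}^r$.

  iii) If $f: A \to B$ is polynomial of degree $\leq d$ and $pB = 0$, then $f(x+ph) = f(x)$ for all
  $x,h \in A$.
\end{lemma}
\begin{proof}
  For $1 \leq i \leq d$, the number $\binom{q}{i}$ is divisible by $q$. On polynomial maps of degree $\leq d$,
  we therefore have
  \begin{equation*}
    \Delta_{qh} = (1 + \Delta_h)^q - 1 = (1 + \nu) \, q\Delta_h \qquad\text{with}\qquad
    \nu := \sum_{i=2}^d \frac{1}{q}\binom{q}{i} \Delta_h^{i-1}.
  \end{equation*}
  For $q = p$, this proves iii. In i, we have $\Delta_{qh} = 0$, and $\nu$ is nilpotent; hence
  $q\Delta_h f = 0$ for all $h$, and so $qf = 0$. Since $d!$ is invertible in $\Z/q$, the products of binomial
  coefficients in \eqref{newton} are a basis for the polynomials of degree $\leq d$ over $\Z/q$. Now i and ii
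  follow from \eqref{newton}.
\end{proof}

Our example combines two classical devices of abelian group theory, cf.\ \cite{fuchs}: a torsionfree group made
rigid by three divisible directions, and a mixed group lying between a sum and a product of finite groups.
Writing $\Z_{(p)} \subseteq \Q$ for the ring of $p$-integral fractions, we put
\begin{equation*}
  V := \big\{ (v_1,v_2) \in \Z_{(2)}^2 \;\big|\; v_1 \in \Z_{(3)}, \; v_2 \in \Z_{(5)}, \;
  v_1 + v_2 \in \Z_{(7)} \big\}.
\end{equation*}
This discrete group contains $\Z^2$, and $pV = V$ for all primes $p \geq 11$. By lemma \ref{poly_basic}.iii,
polynomial maps $u = (u_1,u_2): V \to V$ have partial derivatives.

\begin{lemma} \label{rigid}
  No polynomial map $u: V \to V$ satisfies $\partial_1 u_1 + \partial_2 u_2 = 1$.
\end{lemma}
\begin{proof}
  For $v \in \Z^2$ and $t \in \Z[1/3]$, the vector $v + (0,t)$ lies in $V$. So the polynomial
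  $t \mapsto u_1(v + (0,t))$ is $3$-adically bounded on $\Z[1/3]$, and hence constant. This shows
  $\partial_2 u_1 = 0$. Using $(t,0)$ with $t \in \Z[1/5]$ and $(t,-t)$ with $t \in \Z[1/7]$ in the same way,
  we get $\partial_1 u_2 = 0$ and $(\partial_1 - \partial_2)(u_1 + u_2) = 0$. Consequently,
  $\partial_1 u_1 = \partial_2 u_2$. If their sum were $1$, then $u_1(1,0) - u_1(0,0)$ would be $1/2$, which is
  not in $\Z_{(2)}$.
\end{proof}

From now on, $p$ runs through the primes $\geq 11$, and $M_p := (\Z/p^2)^2$. Each $v \in V$ is $p$-integral for
almost all $p$, so we can form the countable discrete group
\begin{equation*}
  A := \Big\{ a = \big(v, (a_p)_p\big) \in V \times \prod_p M_p \;\Big|\;
  a_p \equiv v \bmod p^2 \text{ for almost all } p \Big\}.
\end{equation*}
It is an extension of $V$ by $\bigoplus_p M_p$. For $r \in \Q$, let $\{r\}_p \in \torus$ be the $p$-primary
component of the class of $r$ in $\Q/\Z$. We define
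\begin{equation*}
  \omega(a,a') := \sum_p \left( \frac{\det(a_p,a'_p)}{p^2} - \left\{ \frac{\det(v,v')}{p^2} \right\}_p \right).
\end{equation*}
Each summand is alternating and biadditive, and for given $a$ and $a'$ almost all of them vanish. So $\omega$
is an alternating bicharacter on $A$, with
\begin{equation} \label{local}
  \omega(m,a') = \det(m,a'_p)/p^2 \qquad \text{for } m \in M_p \subseteq A.
\end{equation}
In particular, $L := \bigoplus_p pM_p$ is isotropic. Let $G := G(A,L)$ be the completion, with the symplectic
bicharacter $\omega$ of lemma \ref{completion}. We put $D := A/L$, so $K = D^{\dual}$.

\begin{lemma} \label{structure}
  The group $G$ is second countable, has dimension two and has finite ranks. One has $G_{\torus} = V^{\dual}$,
  $G_{\Z} = V$ and $G_2 = 0$. Doubling on $G$ is open, with kernel and cokernel of order $4$.
\end{lemma}
\begin{proof}
  The torsion subgroup of $D$ is $T := \bigoplus_p M_p/pM_p$, and $D/T = V$. So the identity component of $K$
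  is the two-dimensional group $V^{\dual}$, with quotient $T^{\dual}$. It follows that
  $G_{\torus} = V^{\dual}$, that $F_{\Z} G$ is the inverse image of $T$, and that $F_{\Z} G/G_{\torus}$ is an
  extension of $T$ by $T^{\dual}$, hence without $2$-component. The groups $T$ and $V$ have finite ranks, so
  $D$, $K$ and $G$ have as well. Doubling is injective on $D$ with cokernel $V/2V$ of order $4$. Dually, it is
  an open surjection on $K$ with kernel of order $4$. The snake lemma gives the last claim.
\end{proof}

\begin{thm} \label{main}
  The symplectic bicharacter $\omega$ on $G$ is the commutator of a continuous multiplier, but not of any
  polynomial multiplier. In particular, $G$ carries a continuous multiplier that is not similar to a
  bicharacter.
\end{thm}
\begin{proof}
  A continuous multiplier exists by proposition \ref{exists}. Suppose that $c$ is a polynomial multiplier with
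  commutator $\omega$, say of degree $\leq d$ with $d \geq 2$.

  1) Let $x \in G$. Lemma \ref{poly_basic}.i provides an open subgroup $K_x \subseteq K$ and an element
  $\tilde{u}(x) \in A$ with
  \begin{equation} \label{germ}
    c(\chi,x) = \chi\big(\tilde{u}(x)\big) \qquad \text{for all } \chi \in K_x.
  \end{equation}
  Let $u(x) \in V$ be the image of $\tilde{u}(x)$. Since $K_x$ contains the identity component $V^{\dual}$,
  the element $u(x)$ is just the character $c(\_,x)$ of $V^{\dual}$. Therefore $u: G \to V$ is polynomial of
  degree $\leq d$. It is also locally constant, because $c$ is continuous and $V^{\dual}$ is compact. By lemma
  \ref{poly_basic}.ii, it descends to a polynomial map $u: V \to V$ of degree $\leq d$. We will show that
  $\partial_1 u_1 + \partial_2 u_2 = 1$.

  2) Fix $v \in \Z^2$. Let $a \in A$ be the element $(v, (v \bmod p^2)_p)$, and let $v^{(p)} \in M_p \subseteq
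  A$ be its $p$-th component. We claim that for almost all $p$,
  \begin{equation} \label{link}
    c(pm, v^{(p)}) = \det\big(m, u(v)\big)/p \qquad \text{for all } m \in M_p,
  \end{equation}
  where the determinant is taken modulo $p$.

  The element $pm \in G$ is the character $\omega(pm,\_) \in K$. By \eqref{local}, it vanishes on $M_{p'}$ for
  all $p' \neq p$. The open subgroup $K_a$ is the annihilator of a finite subgroup of $D$, so it contains
  $pM_p$ for almost all $p$. Moreover, $\tilde{u}(a)_p \equiv u(v) \bmod p^2$ for almost all $p$, by the
  definition of $A$. For such $p$, the equations \eqref{germ} and \eqref{local} give
  \begin{equation*}
    c(pm,a) = \omega\big(pm, \tilde{u}(a)\big) = \det\big(m, u(v)\big)/p.
  \end{equation*}
  Assume also $p > d$. Lemma \ref{poly_p}.i, applied to $c(\_,x)$ on $pM_p \cong (\Z/p)^2$, shows that
  $p \cdot c(pm,x) = 0$ for all $x \in G$. So $c(pm,x)$ depends only on $x$ modulo $pG$, by lemma
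  \ref{poly_p}.iii. But $a - v^{(p)} \in pA$: its component in $M_p$ is zero, and multiplication by $p$ is
  bijective on $V$ and on all other $M_{p'}$. Hence $c(pm,a) = c(pm,v^{(p)})$, which proves \eqref{link}.

  3) Let $p > d$. According to lemma \ref{poly_p}.i, we have $c(x,y) = P(x,y)/p^2$ for $x,y \in M_p$, where $P$
  is a polynomial of degree $\leq d$ over $\Z/p^2$ in the variables $x_1,x_2,y_1,y_2$. By lemma
  \ref{poly_p}.ii, the equations
  \begin{gather*}
    P(0,y) = 0, \qquad P(x,y) - P(y,x) = \det(x,y),\\
    P(x,y) + P(x+y,z) = P(y,z) + P(x,y+z)
  \end{gather*}
  are identities of polynomials. Let $\pi_{ij}$ be the coefficient of $x_i y_j$ in $P$; then
  $\pi_{12} - \pi_{21} = 1$. Put $B_i(z) := \frac{\partial P}{\partial x_i}(0,z)$. For $\{i,j\} = \{1,2\}$, we
  substitute $x = se_i$ and $y = te_j$ in the last identity and compare the coefficients of $st$; this yields
  \begin{equation*}
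    \pi_{ij} + \frac{\partial^2 P}{\partial x_1 \partial x_2}(0,z) = \partial_j B_i(z).
  \end{equation*}
  Subtracting the two cases, we obtain
  \begin{equation} \label{curvature}
    \partial_2 B_1 - \partial_1 B_2 = 1.
  \end{equation}

  4) For almost all $p > d$, the polynomials $u_1$ and $u_2$ have $p$-integral coefficients, and \eqref{link}
  holds for each of the finitely many $v \in \{0, \ldots, d\}^2$. Since $P(pe_i,z) = pB_i(z)$ over $\Z/p^2$,
  the cases $m = e_1$ and $m = e_2$ of \eqref{link} say
  \begin{equation*}
    B_1(v) \equiv u_2(v) \quad\text{and}\quad B_2(v) \equiv -u_1(v) \pmod{p}
  \end{equation*}
  for these $v$. By lemma \ref{poly_p}.ii, these are congruences of polynomials. Now \eqref{curvature} gives
  $\partial_1 u_1 + \partial_2 u_2 \equiv 1 \bmod p$. This holds for almost all $p$, so
  $\partial_1 u_1 + \partial_2 u_2 = 1$, in contradiction to lemma \ref{rigid}.
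\end{proof}

\begin{rem}
  Neither hypothesis of theorem \ref{positive}.ii can be dropped, even for second countable groups. The group
  in proposition \ref{exp512} has trivial bottom and top part, whereas the group in theorem \ref{main} has
  trivial $2$-component.
\end{rem}

An action of a group $E$ on an abelian group $B$ by automorphisms is called \emph{unipotent} if $B$ is
annihilated by some power of the augmentation ideal $J \subseteq \Z[E]$. Plotkin \cite{plotkin} asked whether
every nilpotent group has a faithful unipotent action. In class two this is true, because such a group acts
faithfully on $\Z[E]/J^3$; cf.\ \cite{passi}. The locally compact analogue fails already in that class. Let
$E := \torus \times G$ be the Heisenberg group defined by a continuous multiplier with commutator $\omega$. It
is second countable, locally compact, three-dimensional and nilpotent of class two.

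\begin{cor}
  Let $E$ act continuously and unipotently on a topological abelian group $B$ whose continuous characters
  separate points, e.\,g.\ on an LCA group. Then the central element $\varepsilon := (1/2,0)$ acts trivially.
\end{cor}
\begin{proof}
  1) Otherwise there are an element $b \in B$ and a continuous character $\psi$ of $B$ such that
  $\varphi(g) := \psi(gb)$ satisfies $\varphi(\varepsilon) \neq \varphi(1)$. The function
  $\varphi: E \to \torus$ is continuous, and its linear extension to $\Z[E]$ vanishes on $J^{d+1}$ for some
  $d$. Lemma \ref{poly_basic}.i, applied to the central subgroup $\torus \subseteq E$, yields integers $n(g)$
  with
  \begin{equation*}
    \varphi(tg) - \varphi(g) = n(g) \cdot t \qquad \text{for all } t \in \torus \text{ and } g \in E.
  \end{equation*}
  This formula shows that $n(g)$ depends only on the image of $g$ in $G$, that $n: G \to \Z$ is locally
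  constant and polynomial, and that its value at the neutral element is odd. By lemma \ref{poly_basic}, $n$ is
  given by a rational polynomial on $V$. As it takes integer values on $\Z[1/11]^2 \subseteq V$, it is an odd
  constant.

  2) Consequently,
  \begin{equation*}
    c(x,y) := \varphi(gh) - \varphi(g) - \varphi(h) + \varphi(1)
  \end{equation*}
  does not depend on the lifts $g,h \in E$ of $x,y \in G$. It is a continuous multiplier with commutator
  $n\omega$. Translations of $G \times G$ lift to maps $(g,h) \mapsto (g'g,hh')$, and each operator
  $\xi \mapsto g'\xi h' - \xi$ on $\Z[E]$ sends $J^i$ into $J^{i+1}$. Applying this to each term of $c$, with
  $h' = 1$ for $\varphi(g)$ and $g' = 1$ for $\varphi(h)$, we see that $c$ is polynomial of degree $\leq d$.
  So $c - \frac{n-1}{2}\omega$ is a polynomial multiplier with commutator $\omega$, which contradicts theorem
  \ref{main}.
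\end{proof}

\end{document}
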